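\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\begin{document}

\title{Integral curves with maximal Hartshorne-Rao module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge 3$, $d$ and $j$ we determine the largest value of $h^1(\cI_C(j))$ for integral non-degenerate curves $C\subset\PP^n$ of degree $d$ in characteristic zero. One rational curve on the scroll $S(1,n-2)$ attains all these maxima at once. The theorem of Gruson, Lazarsfeld and Peskine corresponds to the range where the maximum is zero. Our bound is a case of a comparison theorem for Hilbert functions which also takes the genus into account. We deduce a sharp bound for the regularity in terms of degree and genus, and we classify the extremal curves of degree $d>2n$.
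\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. A curve is a locally Cohen-Macaulay projective scheme of pure dimension one. Throughout, $C\subset\PP^n$, $n\ge3$, is an \emph{integral} non-degenerate curve of degree $d$ and arithmetic genus $g$. Its Hilbert function is denoted by $h_C$. We write $a_+=\max\{a,0\}$.

For curves that are not required to be integral, the maximal size of the Hartshorne-Rao module is known. The optimal bounds are due to Martin-Deschamps and Perrin \cite{MDP} in $\PP^3$ and to Nagel \cite{Na} in $\PP^n$; see also \cite{CGN}, \cite{MN}. These bounds stay positive up to a degree of order $d^2/2-g$, so they are far too large for integral curves. We consider the corresponding questions in this classical setting.
\medskip

\noindent{\bf Problems.} (1) How large can $h^1(\cI_C(j))$ be, and how small can $h_C(j)$ be?

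(2) Is there one curve which is extremal for all $j$ simultaneously?

(3) What do the extremal curves look like?
\medskip

Problem (1) is understood at the two ends of the range of $j$. For $j(n-1)<d$, Castelnuovo's method shows that $C$ imposes at least as many conditions on forms of degree $j$ as a surface of minimal degree does. For $j>d-n$, Gruson, Lazarsfeld and Peskine \cite{GLP} proved $H^1(\cI_C(j))=0$, and they also analysed the case $j=d-n$. Noma \cite{No} improved their vanishing theorem for curves of positive genus. Much less seems to be known in between. For smooth space curves the optimal bound in terms of $d$ can be extracted from Castelnuovo's argument with monoidal surfaces \cite{C}. For $d\le 2n-2$ it follows from a result of Park (\cite{P}, Theorem 3.2), which extends work of Brodmann and Schenzel.

We solve the problem for all $n$, $d$ and $j$, with no restriction on the singularities.

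\begin{theorem}\label{thm-A}
For all $j\ge1$,
$$
h^1(\cI_C(j))\;\le\;\sum_{i=0}^{j-1}\bigl(d-n+1-j-i(n-3)\bigr)_+ .
$$
For all $d\ge n\ge 3$ there is a smooth rational curve for which equality holds for every $j$.
\end{theorem}

This is a case of a stronger result involving the genus. Let $S=S(1,n-2)\subset\PP^n$ be the smooth rational normal surface scroll with a directrix line. Let $H$ be its hyperplane class and $F$ the class of a ruling. Call an integer $k\ge0$ \emph{admissible} if $b:=d-(k+1)(n-1)$ is positive. In that case let $X_k$ be a smooth curve in the very ample system $|(k+1)H+bF|$. It has degree $d$. Its genus $g_k$ and its intersection number $m_k$ with the directrix are
$$
g_k=\sum_{i=1}^k\bigl(d-1-i(n-1)\bigr),\qquad m_k=d-(k+1)(n-2).
$$
Its Hilbert function is given in Lemma \ref{lem-scroll}.

\begin{theorem}\label{thm-B}
For every admissible $k$ and every $j\ge 0$,
$$
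h_C(j)\;\ge\; h_{X_k}(j)-(g-g_k)_+ .
$$
\end{theorem}

Thus $X_k$ is extremal in two ways. Among the integral non-degenerate curves of degree $d$ and genus at most $g_k$, it lies on the largest number of hypersurfaces of every degree. Among those of genus at least $g_k$, it has the largest Hartshorne-Rao module in every degree $j\ge (d-n)/(n-1)$. We do not claim that the estimate is optimal for genera strictly between the $g_k$.

One consequence concerns the Castelnuovo-Mumford regularity. If $n\ge4$ and $b\geq 3$, then $g_k$ is exactly the maximal genus of an integral non-degenerate curve of degree $d$ and regularity at least $m_k$ (Theorem \ref{thm-reg}). Noma's theorem lowers the regularity bound $d-n+2$ by at most $n-2$, whereas here the gain grows with the genus throughout the admissible range. Our proofs use the results of \cite{GLP}.
\smallskip

The paper is arranged as follows. Section \ref{sec-prelim} recalls Castelnuovo's method and computes the cohomology of $X_k$. In Section \ref{sec-growth} we show that the first difference of $h_C$ cannot increase once it is small enough. Where it is constant, it is accounted for by a possibly non-reduced curve $Y\supset C$. So general curves enter even though $C$ is integral, and in Section \ref{sec-genus} we bound the genus of $Y$. This suffices for $n\ge4$. Space curves need a different argument, given in Section \ref{sec-space}. The two theorems are proved in Section \ref{sec-bounds}, which also contains an application to sumsets. Section \ref{sec-extremal} treats the cases of equality and the regularity.

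\section{Hyperplane sections and curves on a scroll}\label{sec-prelim}

We will use Theorems 1.1 and 3.1 of \cite{GLP} in the following form.

\begin{theorem}[Gruson, Lazarsfeld, Peskine]\label{thm-GLP}
We have $H^1(\cI_C(j))=0$ for $j\ge d-n+1$. If $d\ge n+2$ and $H^1(\cI_C(d-n))\neq0$, then $C$ is smooth and rational and has a $(d-n+2)$-secant line.
\end{theorem}

Passing to the linear span, we get $H^1(\cI_D(\deg D-1))=0$ for every integral curve $D\subset\PP^n$.

From now on we put $r=n-1$. Let $H\cong\PP^r$ be a general hyperplane and $\Gamma=C\cap H$. As $H$ varies, the monodromy acts on $\Gamma$ as the full symmetric group. Moreover, $\Gamma$ is in linearly general position, and
\begin{equation}\label{eq-cast}
h_\Gamma(i)\ge\min\{d,\,ir+1\}\qquad(i\ge0);
\end{equation}
see \cite{ACGH}, Chapter III. Consider a coherent sheaf which is generically along $C$ an invertible $\cO_C$-module, and a space $U$ of its sections chosen independently of $H$. We denote the restriction of $U$ to $\Gamma$ by $U|_\Gamma$ and view it as a subspace of $K^d$. The next lemma is a standard form of Castelnuovo's argument.

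\begin{lemma}\label{lem-product}
If $U,U'$ are two such spaces and $u=\dim U|_\Gamma$, $u'=\dim U'|_\Gamma$ are positive, then $\dim (U|_\Gamma\cdot U'|_\Gamma)\ge\min\{d,\,u+u'-1\}$.
\end{lemma}

\begin{proof}
By monodromy, any $u$ points of $\Gamma$ impose independent conditions on $U$, and similarly for $U'$. Take $\min\{d,u+u'-1\}$ points and single out one of them. Divide the others into two sets with at most $u-1$ and $u'-1$ elements. Then some product vanishes on both sets, but not at the chosen point.
\end{proof}

For a pure one-dimensional sheaf $\cF$ we put
$$
v_i(\cF)=h^0(\cF(1-i))-h^0(\cF(-i)).
$$
This is the dimension of the restriction of $H^0(\cF(1-i))$ to $H$, and $h^0(\cF)=\sum_{i\ge1}v_i(\cF)$. Let $Y$ be any curve and $Z=Y\cap H$. By Serre duality, $H^0(\omega_Y(1-i))|_Z$ is the annihilator of the subspace $H^0(\cO_Y(i))|_Z$ of $H^0(\cO_Z(i))$. Hence
\begin{equation}\label{eq-dual}
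v_i(\omega_Y)=\deg Y-\dim H^0(\cO_Y(i))|_Z\le\deg Y-h_Z(i).
\end{equation}
Put $w_i=v_i(\omega_C)$ for $i\geq 1$. Then \eqref{eq-cast}, \eqref{eq-dual} and Lemma \ref{lem-product} give
\begin{equation}\label{eq-w}
g=\sum_{i\ge1}w_i,\qquad w_i\le(d-1-ir)_+,\qquad w_i\ge w_{i+1}+r\ \text{ if } w_{i+1}>0 .
\end{equation}
For $j\ge 0$ we have $h^1(\cO_C(j))=\sum_{i>j}w_i$. This vanishes if $(j+1)r\ge d-1$.

Now fix an admissible $k$, write $m=m_k=b+k+1$, and define
\begin{gather*}
\rho_k(j)=\sum_{i=0}^{j-k-1}\bigl(m-1-j-i(n-3)\bigr)_+,\\
\tau_j=h_{X_k}(j)-h_{X_k}(j-1)-d,\\
\nu_j=\#\{i\ge0 \mid i(n-3)\le m-1-j\}.
\end{gather*}
Note that $\rho_0$ is the bound in Theorem \ref{thm-A}. We call $j\ge0$ \emph{low} if $j(n-2)\le d-k-2$, or equivalently if $(j-k-1)(n-3)\le m-1-j$. Otherwise we call it \emph{high}. Every $j\le k$ is low.

\begin{lemma}\label{lem-scroll}
\begin{itemize}
\item[(a)] For $j\ge k$ we have $h^1(\cI_{X_k}(j))=\rho_k(j)$ and $h_{X_k}(j)=jd+1-g_k-\rho_k(j)$.
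\item[(b)] If $j$ is low, then $d+\tau_j=jr+1$. If $j$ is high, then $\tau_j=\nu_j$.
\item[(c)] For all $j\ge0$ we have $\tau_j\le j-k-1$ and $d+\tau_j\le jr+1$.
\end{itemize}
\end{lemma}

\begin{proof}
The computation is standard (cf.\ \cite{F}, Section 2). For $j\geq k$ the line bundle $\cO_S(jH-X_k)$ has the same cohomology as
$$
\bigoplus_{i=0}^{j-k-1}\cO_{\PP^1}\bigl(j-m+i(n-3)\bigr).
$$
Since $S$ is arithmetically Cohen-Macaulay and $H^2(\cO_S(j))=0$, this gives (a). If $j$ is low, then $\cO_S(jH-X_k)$ has no sections. So $h_{X_k}$ agrees up to degree $j$ with $h_S$, whose first difference is $jr+1$. In particular, $\tau_j=j(n-2)+j+1-d\le j-k-1$.

If $j$ is high, then $j\ge k+1$, and every $i$ counted by $\nu_j$ is at most $j-k-2$. Thus (a) gives $\tau_j=\rho_k(j-1)-\rho_k(j)=\nu_j\le j-k-1$. Since $d\le j(n-2)+k+1$, it follows that $d+\tau_j\le jr$.
\end{proof}

\section{The growth of the Hilbert function}\label{sec-growth}

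Put $t_j=h_C(j)-h_C(j-1)-d$. This section is devoted to the following result.

\begin{proposition}\label{prop-growth}
Let $j\ge1$ and $t=t_j$. Assume that $t\le j-2$ and $d+t\le jr$.
\begin{itemize}
\item[(a)] We have $0\le t_{j+1}\le t$.
\item[(b)] If $t_{j+1}=t$ and $d+t\le(j-1)r+2$, then there is a curve $Y\supset C$ of degree $d+t$ with $h_C(j)=\chi(\cO_Y(j))$.
\end{itemize}
\end{proposition}

Conclusions of this kind follow from the theorems of Macaulay and Gotzmann if $d+t\le j$ (see \cite{BGM}). Ahn and Migliore \cite{AM} obtain them in degrees beyond a reduction number. For us it is essential to have numerical hypotheses which allow $j$ to be about $d/r$.

Let $P$ be the polynomial ring of $H$ and $V=P_1$. For a point $p\in H$ let $V_p\subset V$ be the space of linear forms vanishing at $p$. Let $I\subset P$ be the ideal of $\Gamma$, let $J\subset I$ be the image of $I_C$, and set
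$$
Q=P/J,\qquad T=I/J.
$$
Then
\begin{equation}\label{eq-T}
h_C(i)-h_C(i-1)=\dim Q_i=h_\Gamma(i)+\dim T_i ,
\end{equation}
and $T_i$ is the kernel of the map $H^1(\cI_C(i-1))\to H^1(\cI_C(i))$ given by $H$. The key is the following vanishing result.

\begin{lemma}\label{lem-key}
Let $0\le\delta\le j-2$ and $d+\delta\le jr$. Let $\psi:V\to I_{j+1}^*$ be a homogeneous polynomial map of degree $\delta$ such that $\psi(\ell)$ vanishes on $\ell I_j$ for all $\ell\in V$. Then $\psi=0$.
\end{lemma}

\begin{proof}
View $P\otimes P$ as a polynomial ring in two sets of variables $x,y$. Consider the derivation $E=\sum_a y_a\,\partial/\partial x_a$. The map $\psi$ corresponds to a linear form on $P_\delta\otimes I_{j+1}$, which sends $\ell^\delta\otimes f$ to $\psi(\ell)(f)$. We have
$$
E(\ell^{\delta+1}\otimes f)=(\delta+1)\,\ell^\delta\otimes\ell f ,
$$
so this linear form vanishes on $E(P_{\delta+1}\otimes I_j)$. Therefore it suffices to prove that $E:P_{\delta+1}\otimes I_j\to P_\delta\otimes I_{j+1}$ is onto. Fix coordinate vectors for the points of $\Gamma$.

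\step{1} \emph{For $p\in\Gamma$ and $f\in \operatorname{Sym}^{\delta+1}V_p$ there is $B\in P_{\delta+1}\otimes P_j$ such that $EB=0$, $B(x,p)=f(x)$, and $B(x,p')=0$ for all other $p'\in\Gamma$.}

For this claim we may add general points to $\Gamma$. So assume that $\Gamma\setminus\{p\}$ has
$$
jr-\delta-1=(\delta+1)(r-1)+(j-\delta-1)r
$$
elements. Let $A\subset\Gamma\setminus\{p\}$ consist of $r-1$ points, and let $u,v$ be a basis of the linear forms vanishing on $A$. The form $B_A=u(x)v(y)-v(x)u(y)$ is killed by $E$ and vanishes for $y\in A$. Moreover, $f_A=B_A(x,p)$ is an equation of the hyperplane spanned by $A$ and $p$.

Take disjoint sets $A_0,\dots,A_\delta$ of this kind. The remaining points of $\Gamma\setminus\{p\}$ lie on $j-\delta-1$ hyperplanes avoiding $p$. Multiply their equations, written in the variables $y$, by $B_{A_0}\cdots B_{A_\delta}$. Up to a scalar, this solves the problem for $f=f_{A_0}\cdots f_{A_\delta}$.

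It remains to see that such products span $\operatorname{Sym}^{\delta+1}V_p$. Given $s\le\delta$ disjoint sets, at least $r$ points of $\Gamma\setminus\{p\}$ are left over, because $j-\delta-1\ge1$. As $A$ runs through the $(r-1)$-subsets of $r$ such points, the $f_A$ form a basis of $V_p$. Hence, if the products over $s$ disjoint sets span $\operatorname{Sym}^sV_p$, then those over $s+1$ disjoint sets span $\operatorname{Sym}^{s+1}V_p$. The claim follows by induction.

\step{2} Let $G\in P_\delta\otimes I_{j+1}$. The derivation $E$ is the raising operator of an action of $\mathfrak{sl}_2$ for which $G$ has weight $j+1-\delta>0$. Hence $G=EG'$ with $G'\in P_{\delta+1}\otimes P_j$. For $p\in\Gamma$, the derivative of $G'(x,p)$ in the direction $p$ is $G(x,p)=0$. So $G'(x,p)\in\operatorname{Sym}^{\delta+1}V_p$. By Step 1 we can change $G'$ by an element of $\ker E$ so that $G'(x,p)=0$ for all $p\in\Gamma$. Then $G'\in P_{\delta+1}\otimes I_j$.
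\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
Since $h_\Gamma(j)\le d+t\le jr$, inequality \eqref{eq-cast} gives $h_\Gamma(j)=d$. So $t=\dim T_j$ and $t_{j+1}=\dim T_{j+1}$.

\step{1} Let $\delta\le t$ be the rank of $\ell:T_j\to T_{j+1}$ for general $\ell\in V$. Suppose $\delta<\dim T_{j+1}$. By Cramer's rule, suitable $\delta\times\delta$ minors give a non-zero polynomial map $\psi:V\to T_{j+1}^*\subset I_{j+1}^*$ of degree $\delta$ with $\psi(\ell)(\ell T_j)=0$. This contradicts Lemma \ref{lem-key}. So $\ell$ is onto, which proves (a).

From now on assume the hypotheses of (b). A general $\ell$ then induces isomorphisms $T_j\to T_{j+1}$ and $Q_j\to Q_{j+1}$.

\step{2} \emph{For general $\ell$, the endomorphisms $\mu_u=\ell^{-1}u$ of $Q_j$, $u\in V$, commute.}

If $t=0$, then $Q_j$ is the space of functions on $\Gamma$ and the claim is clear. Let $t\ge1$. Then $d\le(j-1)r+1$, so $h_\Gamma(j-1)=d$ and $Q_j=\ell Q_{j-1}+T_j$. The commutators vanish on $\ell Q_{j-1}$. Hence it is enough to consider $T_j$.

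Let $\Psi$ be the set of polynomial maps $\psi:V\to T_j^*$ with $\psi(\ell)(\ell T_{j-1})=0$ for all $\ell$. It is a graded module over the ring of polynomial functions on $V$. Lemma \ref{lem-key}, applied with $j-1$ in place of $j$, shows that $\Psi_\delta=0$ for $\delta\le t-2$. By Cramer's rule, $\ell:T_{j-1}\to T_j$ has generic rank at least $t-1$. So $\Psi$ has rank at most one. As the kernel of a map of free modules it is reflexive, and therefore free. It follows that $\Psi_{t-1}$ is spanned by one element $\psi_0$, possibly zero.

Let $\ell^\#:T_{j+1}\to T_j$ be the adjugate of $\ell:T_j\to T_{j+1}$ with respect to fixed bases. Fix $\xi\in T_{j+1}^*$ and put
$$
\psi_{u,v}(\ell)=\xi\circ(u\,\ell^\#v-v\,\ell^\#u)\in T_j^*\qquad(u,v\in V).
$$
Since $\ell^\#\ell$ and $\ell\ell^\#$ are both multiplication by $\det\ell$, we have $\psi_{u,v}\in\Psi_{t-1}$ and $\psi_{u,v}(u)=0$. Suppose $\psi_0\ne0$ and write $\psi_{u,v}=c(u,v)\psi_0$ with a bilinear form $c$. Then $c(u,v)\psi_0(u)=0$ identically, which forces $c=0$. So $\psi_{u,v}=0$ in any case. As $\xi$ was arbitrary, the claim follows.

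\step{3} We use the commuting operators as in the theory of normal forms (cf.\ \cite{Mo}). The rule $u\cdot(q\ell^s)=\mu_u(q)\ell^{s+1}$ for $q\in Q_j$, together with the given multiplication in lower degrees, makes
$$
Q'=\bigoplus_{i<j}Q_i\oplus\bigoplus_{s\ge0}Q_j\,\ell^s
$$
into a cyclic $P$-module. It agrees with $Q$ up to degree $j+1$. Let $J'$ be the ideal generated by the elements of $J$ of degree at most $j+1$. Then $P/J'$ maps onto $Q'$. On the other hand, $\ell:(P/J')_i\to(P/J')_{i+1}$ is onto for all $i\ge j$. Comparing dimensions, we get $P/J'=Q'$. Hence $J'$ defines a finite scheme $Z$ of length $d+t$. Since $\ell$ is injective on $Q'_{\ge j}$, we have $J'_i=(I_Z)_i$ and $h_Z(i)=d+t$ for $i\ge j$.

The elements of $I_C$ of degree at most $j+1$ define a scheme which does not depend on $H$ and whose general hyperplane section is $Z$. So this scheme has dimension one. Removing its embedded and isolated points, we obtain a curve $Y\supset C$ of degree $d+t$ with $Y\cap H=Z$ and $h_Y(j)=h_C(j)$. For $i\ge j$ the map $(I_Y)_i\to(I_Z)_i$ is onto and $H^1(\cI_Z(i))=0$. Thus $H^a(\cI_Y(i-1))\to H^a(\cI_Y(i))$ is injective for $a=1,2$ and $i\ge j$. By Serre vanishing all these groups are zero. Hence $h_Y(j)=\chi(\cO_Y(j))$.
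\end{proof}

\section{The genus of curves containing an integral curve}\label{sec-genus}

The curve $Y$ just constructed may be reducible and non-reduced. Still, its genus $p_a(Y)=1-\chi(\cO_Y)$ is controlled by $C$.

\begin{proposition}\label{prop-genus}
Let $n\ge4$, let $k$ be admissible, and let $Y\supset C$ be a curve of degree $d+t$. Assume $t\ge1$ and $(t+k)r\le d+t-1$. Then
$$
p_a(Y)\le G+(g-g_k)_+,\qquad\text{where}\quad G=\sum_{i=1}^{t+k}(d+t-1-ir).
$$
If equality holds, then $g\le g_k$. If equality holds and $t+k\ge2$, then also $h_C(2)\le3n$.
\end{proposition}

\begin{proof}
Put $c=t(r-1)$. By assumption $c\le d-1-kr$, so $t<d$. The sheaf $\cG=\cI_C/\cI_Y$ is pure of dimension one and has multiplicity $t$. Its support $D$ therefore does not contain $C$. Hence $Z=Y\cap H$ is the disjoint union of $\Gamma$ and a scheme $Z_0$ of length $t$ supported on $D\cap H$. We write $v_i=v_i(\omega_Y)$.

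\step{1} \emph{No point of $D\cap H$ lies in the span of $r$ points of $\Gamma$.} (For an extremal secant line $D$ this was observed in \cite{BS}.)

Otherwise let $s\le r$ be minimal such that the span of some $s$ points of $\Gamma$ meets $D$. By monodromy, the span of any $s$ points of $\Gamma$ meets $D$. Fix $s-1$ points and add each of the other points in turn. Any two of the resulting $d-s+1$ spans intersect in the span of the fixed points, which misses $D$. So $t\ge d-r+1$. However, $d-r\ge(t-1)(r-1)\ge t$ if $t\ge2$, and $d-r\ge1$ if $t=1$. This is a contradiction.

Now let $q_1,\dots,q_i\in D\cap H$, where $i\le t$ and repetitions are allowed. The hyperplane spanned by $q_a$ and $r-1$ points of $\Gamma$ contains no further point of $\Gamma$. Products of such hyperplanes separate any $i(r-1)+1$ points of $\Gamma$, and $i(r-1)+1\le d$. Thus
\begin{equation}\label{eq-sep}
\dim\,(V_{q_1}\cdots V_{q_i})|_\Gamma\ge i(r-1)+1 .
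\end{equation}

\step{2} \emph{For $1\le i\le t$ we have $v_i\le d+t-1-ir$.}

Choose $Z'\subset Z_0$ of length $i$. Then $h_{Z'}(i)=i$, and $(I_{Z'})_i$ contains a product as in \eqref{eq-sep}. Hence
$$
h_Z(i)\ge h_{Z'}(i)+\dim(I_{Z'})_i|_\Gamma\ge ir+1 ,
$$
and the claim follows from \eqref{eq-dual}.

\step{3} \emph{If $i\ge1$ and $v_{t+i}>0$, then $v_{t+i}\le w_i-c\le d+t-1-(t+i)r$.}

Write the cycle of $\cG$ as $\sum D_a$, where the $D_a$ are integral curves, possibly repeated. Let $U$ be the product of the spaces $(I_{D_a})_{\deg D_a}$. It consists of forms of degree $t$. They annihilate $\cG$ generically, and hence everywhere because $\cG$ is pure. The exact sequence
$$
0\to\omega_C\to\omega_Y\to\mathcal Ext^{n-1}(\cG,\omega_{\PP^n})\to0
$$
shows that
\begin{equation}\label{eq-mult}
U\cdot H^0(\omega_Y(1-t-i))\subset H^0(\omega_C(1-i)).
\end{equation}
By the remark after Theorem \ref{thm-GLP}, $I_{D_a}$ maps onto $I_{D_a\cap H}$ in degree $\deg D_a$. So the restriction of $U$ to $H$ contains a product of $t$ spaces $V_q$ with $q\in D\cap H$. By \eqref{eq-sep}, $\dim U|_\Gamma\ge c+1$.

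The space $H^0(\omega_Y(1-t-i))|_Z$ annihilates all forms of degree $t+i$, and $Z_0$ imposes independent conditions on these forms. So an element of this space which vanishes on $\Gamma$ is zero. In other words, $\dim H^0(\omega_Y(1-t-i))|_\Gamma=v_{t+i}$. Now Lemma \ref{lem-product} and \eqref{eq-mult} give $w_i\ge\min\{d,v_{t+i}+c\}$. Since $w_i<d$, the claim follows from \eqref{eq-w}.

\step{4} We have $p_a(Y)=1-h^0(\cO_Y)+\sum_{i\ge1}v_i$. Let $N$ be the number of $i\ge1$ with $v_{t+i}>0$. Note that the last $k$ summands of $G$ add up to $g_k-kc$.

If $N>k$, then Step 3 gives $\sum_{i>t}v_i\le g-(k+1)c$. With Step 2 we get $p_a(Y)\le G+g-g_k-c$, which is smaller than the asserted bound.

If $N\le k$, then Steps 2 and 3 give $p_a(Y)\le G$, because the numbers $d+t-1-ir$ decrease strictly and are non-negative for $i\le t+k$. Moreover, $p_a(Y)=G$ forces $h^0(\cO_Y)=1$ and $v_i=d+t-1-ir$ for $1\le i\le t+k$. If $t+k\ge2$, then \eqref{eq-dual} yields
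$$
h_C(2)\le h^0(\cO_Y(2))=1+(r+1)+(2r+1)=3n .
$$
This proves all assertions.
\end{proof}

\section{Space curves}\label{sec-space}

For $n=3$ the numbers $\tau_j$ fall to zero in a single step. The place of Proposition \ref{prop-genus} is then taken by the following statement.

\begin{proposition}\label{prop-space}
Let $n=3$, $k\ge0$, $d\ge2k+4$ and $j=d-k-2$. If $k\ge1$, assume $g>g_{k-1}$. Then $H^1(\cI_C(j))=0$ or $h_C(j)\ge(j+1)^2$.
\end{proposition}

Let $\cM=\Omega_{\PP^3}(1)|_C$. It is the kernel of the evaluation map $W\otimes\cO_C\to\cO_C(1)$, where $W$ is the space of linear forms on $\PP^3$. For a torsion-free sheaf $\cF$ on $C$ we put $\deg\cF=\chi(\cF)-\chi(\cO_C)\operatorname{rk}\cF$ and $\cF^*=\mathcal Hom(\cF,\omega_C)$. We denote by $\cN_i$ a general line bundle of degree $g-1+i$. Then $\chi(\cF\otimes\cN_i)=\deg\cF+i\operatorname{rk}\cF$.

We need two lemmas. The first is the criterion of \cite{GLP}. The second is a familiar deformation argument, which we use in the spirit of Raynaud \cite{R}.

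\begin{lemma}\label{lem-crit}
Let $\cA$ be a torsion-free sheaf of rank one on $C$ with $H^1(\wedge^2\cM\otimes\cA)=0$, and put $a=h^0(\cA)$. Then $H^1(\cI_C(a-1))=0$.
\end{lemma}

\begin{proof}
Contraction with $W^*$ shows that $\cM$ and $\cO_C$ are quotients of sums of copies of $\wedge^2\cM$. So $H^1(\cM\otimes\cA)=H^1(\cA)=0$. Beilinson's spectral sequence then presents $\cA$ as the cokernel of a map $\cO_{\PP^3}(-1)^N\to\cO_{\PP^3}^a$. The maximal minors of this map generate an ideal sheaf $\mathcal J\subset\cI_C$, and $\cI_C/\mathcal J$ has finite support. The Eagon-Northcott complex is linear and exact away from $C$. Hence $\mathcal J$ is $a$-regular (see \cite{GLP}, Section 1, or \cite{E}, Chapter 5), and the claim follows.
\end{proof}

\begin{lemma}\label{lem-pic}
Fix a torsion-free sheaf $\cF$ on $C$. If $\cF\otimes\cN_i$ is generically generated by its sections, then $H^1(\cF\otimes\cN_i)=0$.
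\end{lemma}

\begin{proof}
Since $\cN_i$ is general, every section of $\cF\otimes\cN_i$ extends along every first order deformation of $\cN_i$. So the cup product $H^0(\cF\otimes\cN_i)\otimes H^1(\cO_C)\to H^1(\cF\otimes\cN_i)$ is zero. But it is induced by the evaluation map, whose cokernel has finite support. Hence it is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-space}]
For $k\le1$ the claim follows from Theorem \ref{thm-GLP}. So let $q=k+1\ge3$. Since $g>g_{k-1}$, \eqref{eq-w} implies
\begin{equation}\label{eq-wk}
w_k\ge1\qquad\text{and}\qquad w_i\ge3\quad(1\le i<k).
\end{equation}

\step{1} Suppose $C$ lies on a quadric. If this is a cone, then $C$ is arithmetically Cohen-Macaulay. Otherwise $C$ has type $(a,d-a)$ with $a\le d/2$, and $g=(a-1)(d-a-1)$. Then $g>g_{k-1}$ gives $a\ge k+1$. So $j-a\ge j-d+a\ge-1$, and $H^1(\cI_C(j))=0$. From now on we assume that $C$ lies on no quadric.

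\step{2} Suppose $d\le3q+3$. Since $d>6$, Laudal's lemma \cite{L} shows that $\Gamma$ lies on no conic. So the first difference of $h_\Gamma$ begins with $1,2,3$. By \cite{H}, once it has dropped it decreases strictly until it reaches zero. Therefore $h_\Gamma(i)\ge\min\{d,3i\}$ for $i\ge1$, except that $h_\Gamma(i)$ may be $d-1$ if $d=3i$. It follows that
$$
\sum_{i\ge1}(d-h_\Gamma(i))\le\frac{d(d-3)}6+1 ,
$$
and that $I$, and hence $T$, is generated in degrees at most $\lfloor d/3\rfloor+2$.

Assume $H^1(\cI_C(j))\ne0$. Then $T_i\ne0$ for some $i>j$, and so $T_i\neq0$ whenever $\lfloor d/3\rfloor+2\le i\le j$. Summing \eqref{eq-T}, we obtain
\begin{align*}
h_C(j)&\ge jd-\frac{d(d-3)}6+\Bigl(j-\frac d3-1\Bigr)\\
&=(j+1)^2+\Bigl[q(d-1-q)-\frac{d(d-1)}6\Bigr]-2 .
\end{align*}
The expression in square brackets is concave in $d$. Its values at $d=2q+2$ and $d=3q+3$ are $(q^2-1)/3$ and $(q+1)(q-2)/2$. Both are at least $2$, so $h_C(j)\ge(j+1)^2$.

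\step{3} From now on let $d\ge3q+4$. It suffices to show that $H^0(\cM\otimes\cN_q)=0$. Indeed, since $\wedge^2\cM=\cM^\vee(-1)$, Serre duality then shows that Lemma \ref{lem-crit} applies to $\cA=\omega_C(1)\otimes\cN_q^{-1}$. Moreover, $\cN_q(-1)$ is general with $\chi=q-d<0$. So $h^0(\cA)=h^1(\cN_q(-1))=d-q=j+1$.

For $\cN=\cN_i$ let $\cM_\cN\subset\cM$ be the saturated subsheaf such that $H^0(\cM\otimes\cN)$ generically generates $\cM_\cN\otimes\cN$. Let $s_i$ be its rank. A general point $p\in C$ imposes $s_i$ conditions on these sections, so
$$
s_i=h^0(\cM\otimes\cN_i)-h^0(\cM\otimes\cN_{i-1}).
$$
Since $\cM_\cN\subset\cM_{\cN(p)}$, we have $s_i\le s_{i+1}$. If $s_i=s_{i+1}$, then $\cM_\cN=\cM_{\cN(p)}=\cM_{\cN(p-p')}$ for general $\cN,p,p'$. Sums of $g$ differences $p-p'$ of smooth points dominate $\operatorname{Pic}^0C$. So in this case $\cM_\cN$ is a fixed sheaf $\cF$, independent of the general $\cN$, and Lemma \ref{lem-pic} gives
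\begin{equation}\label{eq-degF}
\deg\cF+is_i=h^0(\cM\otimes\cN_i).
\end{equation}

Suppose $H^0(\cM\otimes\cN_q)\ne0$, that is, $s_q\ge1$. If $s_{q+2}=3$, then Lemma \ref{lem-pic} gives $3\le h^0(\cM\otimes\cN_{q+2})=3(q+2)-d\le2$, which is absurd. Hence $s_q=s_{q+1}=1$ or $s_{q+1}=s_{q+2}=2$. We exclude both cases.

\step{4} Let $s_q=s_{q+1}=1$. By \eqref{eq-degF} there is $\cF\subset\cM$ of rank one with $\deg\cF\ge-k$. As $H^0(\cM)=0$, we get $h^0(\cF^*)=h^1(\cF)\le g+k-1$.

Let $U\subset\operatorname{Hom}(\cF,\cO_C)$ be spanned by the components of the inclusion $\cF\to W\otimes\cO_C$. Since $C$ is non-degenerate, $\dim U\ge2$. Two points of $\Gamma$ form a general pair of points of $C$, so $\dim U|_\Gamma\ge2$. We have $U\cdot H^0(\omega_C(1-i))\subset H^0(\cF^*(1-i))$. By Lemma \ref{lem-product}, $v_i(\cF^*)\ge w_i+1$ whenever $w_i>0$. Now \eqref{eq-wk} gives $h^0(\cF^*)\ge g+k$, a contradiction.

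\step{5} Let $s_{q+1}=s_{q+2}=2$. Then $h^0(\cM\otimes\cN_{q+1})\ge s_q+s_{q+1}\ge3$. By \eqref{eq-degF} there is a saturated $\cF\subset\cM$ of rank two such that the rank one sheaf $\cP=(\cM/\cF)(1)$ satisfies
$$
\deg\cP=-\deg\cF\le2k+1 .
$$
We claim that $h^0(\cP)\ge4$. For general $p\in C$, the fibre $\cF_p\subset W$ defines a line $L_p$ through $p$. The Koszul surjection $\wedge^2W\otimes\cO_C\to\cM(1)\to\cP$ is given at $p$ by the Pl\"ucker coordinates of $L_p$. If $h^0(\cP)\le3$, then the $L_p$ belong to the intersection of the Klein quadric with a plane. So they lie on a surface of degree at most $2$, or they pass through a common point $o$. The first case has been excluded. In the second, $\cF$ is the kernel of $W_o\otimes\cO_C\to\cO_C(1)$, where $W_o$ is the space of linear forms vanishing at $o$. The cokernel of this map has length at most one, so $-\deg\cF\ge d-1>2k+1$. This proves the claim.

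Since $\deg\cP<d$, we have $H^0(\cP(-1))=0$, and so $\dim H^0(\cP)|_\Gamma\ge4$. Apply Lemma \ref{lem-product} to $H^0(\cP)\cdot H^0(\cP^*(1-i))\subset H^0(\omega_C(1-i))$. It gives $v_i(\cP^*)\le(w_i-3)_+$. By \eqref{eq-wk}, $h^1(\cP)=h^0(\cP^*)\le g-3k+2$. Therefore
$$
\deg\cP=h^0(\cP)-h^1(\cP)+g-1\ge3k+1 .
$$
This contradiction finishes the proof.
\end{proof}

\section{Bounds for the cohomology}\label{sec-bounds}

Fix an admissible $k$ and put $\varphi=h_{X_k}-h_C$. Then $\varphi(j)-\varphi(j-1)=\tau_j-t_j$. We call $j\ge1$ a \emph{peak} if $\varphi(j-1)<\varphi(j)$ and $\varphi(j)\ge\varphi(j+1)$.

\begin{proof}[Proof of Theorem \ref{thm-B}]
We have $\varphi(0)=0$, and $\varphi$ is eventually constant. If its maximum is positive, it is first attained at a peak. So it suffices to show $\varphi(j)\le(g-g_k)_+$ for every peak $j$.

\step{1} Let $j$ be a peak and $t=t_j$. Then $t<\tau_j$. Lemma \ref{lem-scroll}(c) gives $t\le j-k-2$ and $d+t\le jr$. Hence Proposition \ref{prop-growth}(a) applies, and we get $t\geq 0$ and
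\begin{equation}\label{eq-peak}
\tau_{j+1}\le t_{j+1}\le t<\tau_j .
\end{equation}
In particular, $j+1$ is high.

\step{2} Let $n\ge4$. Then $\nu_{j+1}\ge\nu_j-1$. If $j$ were low, we would have $\nu_j\ge j-k$, and so $\tau_{j+1}\ge j-k-1\ge\tau_j$. Thus $j$ is high. Now \eqref{eq-peak} forces $t_{j+1}=t=\nu_{j+1}=\nu_j-1$, which means that
\begin{equation}\label{eq-t}
t(n-3)=m-1-j .
\end{equation}
Equivalently, $d+t=j+1+(t+k+1)(r-1)$. Since $t+k\le j-2$, it follows that
$$
(t+k)r+1\le d+t\le(j-1)r+2 .
$$
By Proposition \ref{prop-growth}(b) there is a curve $Y\supset C$ of degree $d+t$ with $h_C(j)=j(d+t)+1-p_a(Y)$. Summing arithmetic progressions, we find
$$
G:=\sum_{i=1}^{t+k}(d+t-1-ir)=g_k+\sum_{i=0}^{t-1}\bigl(m-1-i(n-3)\bigr).
$$
By \eqref{eq-t}, the right-hand side equals $g_k+\rho_k(j)+tj$. So Lemma \ref{lem-scroll}(a) gives $h_{X_k}(j)=j(d+t)+1-G$, and hence
\begin{equation}\label{eq-phi}
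\varphi(j)=p_a(Y)-G .
\end{equation}
If $t=0$, then $Y=C$ and $\varphi(j)=g-g_k$. If $t\ge1$, then Proposition \ref{prop-genus} gives $\varphi(j)\le(g-g_k)_+$.

\step{3} Let $n=3$. Then
$$
h_{X_k}(i)=(i+1)^2-(i-k)_+(i-d+k+2)_+\qquad(i\ge0),
$$
and this does not increase with the admissible integer $k$. If $k\ge1$ and $g\le g_{k-1}$, the theorem for $k$ therefore follows from the theorem for $k-1$. So we may assume that $k=0$ or $g>g_{k-1}$.

Here $\tau_i=0$ for all high $i$. By \eqref{eq-peak}, $j$ is the largest low integer, that is, $j=d-k-2$. Moreover, $d-2k-3=\tau_j\ge1$. We have $h_{X_k}(j)=(j+1)^2=jd+1-g_k$ and $H^1(\cO_C(j))=0$. Now Proposition \ref{prop-space} shows that $\varphi(j)=g-g_k$ or $\varphi(j)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The integer $k=0$ is admissible because $d\ge n$. For $j\ge1$ we have $h^0(\cO_C(j))=jd+1-\sum_{i\le j}w_i$. So Lemma \ref{lem-scroll}(a) gives
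\begin{equation}\label{eq-h1}
h^1(\cI_C(j))=\rho_0(j)+\varphi(j)-\sum_{i=1}^jw_i .
\end{equation}
If $jr\le d-1$, then $\varphi(j)\le0$ by \eqref{eq-cast}, \eqref{eq-T} and Lemma \ref{lem-scroll}(c). Otherwise $\sum_{i\le j}w_i=g$, and $\varphi(j)\le g$ by Theorem \ref{thm-B}. In both cases $h^1(\cI_C(j))\le\rho_0(j)$. The curve $X_0$ attains the bound for all $j$.
\end{proof}

For monomial curves, Theorem \ref{thm-A} is a statement about sumsets. Let $A\subset\{0,\dots,d\}$ contain $0$ and $d$, and assume $\gcd A=1$ and $|A|=n+1\ge4$. Let $\Lambda$ and $\Lambda'$ be the monoids generated by $A$ and $d-A$. The $j$-fold sumset $jA$ is contained in $\Lambda\cap(jd-\Lambda')$. Granville and Walker \cite{GW} showed by combinatorial means that the two sets agree for $j\ge d-n+1$. We can bound the number of exceptions for every $j$.

\begin{corollary}
For $j\geq 1$, at most $\rho_0(j)$ elements of $\Lambda\cap(jd-\Lambda')$ do not belong to $jA$. For $A=\{0,1\}\cup\{d-n+2,\dots,d\}$ there are exactly $\rho_0(j)$ such elements.
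\end{corollary}

\begin{proof}
Let $C$ be parametrized by the monomials $s^a$, $a\in A$. It is covered by two affine charts with coordinate rings $K[\Lambda]$ and $K[\Lambda']$. So $H^0(\cO_C(j))$ has a monomial basis indexed by $\Lambda\cap(jd-\Lambda')$, and the forms of degree $j$ span the part indexed by $jA$. Hence the number in question is $h^1(\cI_C(j))$. For the special set $A$, the curve is a section of $S(1,n-2)$ of degree $d$.
\end{proof}

\section{Properties of extremal curves}\label{sec-extremal}

In codimension at least three, equality in a single degree already has strong consequences.

\begin{proposition}\label{prop-equal}
Let $n\ge4$ and let $k$ be admissible. Suppose that equality holds in Theorem \ref{thm-B} in one degree $j_0$ with $2\le j_0\le m_k-2$. Then $g\le g_k$. If in addition $k\ge1$ or $j_0\le d-2n+3$, then $h_C(2)\le3n$.
\end{proposition}

\begin{proof}
Let $j\ge0$ be minimal such that $\varphi$ is constant on $[j,j_0]$. If $j=0$, then $(g-g_k)_+=0$ and $h_C(2)=h_{X_k}(2)\le h_S(2)=3n$. Otherwise $j$ is a peak, because $\varphi$ attains its maximum there. We use Step 2 of the proof of Theorem \ref{thm-B}. By \eqref{eq-t} we have $t(n-3)\ge m_k-1-j_0$. So $t\ge1$, and $t+k\ge2$ under the additional assumption. By \eqref{eq-phi}, equality holds in Proposition \ref{prop-genus}. Both claims follow.
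\end{proof}

We first apply this to the regularity $\reg C$ of the ideal sheaf $\cI_C$.

\begin{theorem}\label{thm-reg}
Let $k\ge0$ and $d\ge(k+1)(n-1)+3$. If $g\ge g_k$, then
$$
\reg C\le d-(k+1)(n-2)=\reg X_k .
$$
If $n\ge4$ and $g>g_k$, then the inequality is strict.
\end{theorem}

\begin{proof}
Since $b\ge3$, we have $m-3\ge k$ and $(m-2)r\ge d-1$. So for $j\ge m-3$ we get $H^1(\cO_C(j))=0$ and
$$
h^1(\cI_C(j))=\rho_k(j)+\varphi(j)-(g-g_k)\le\rho_k(j).
$$
As $\rho_k(m-1)=0$ and $\rho_k(m-2)>0$, the first claim follows. Let $n\ge4$ and $g>g_k$. Then $\rho_k(m-2)=1$, and $\varphi(m-2)<g-g_k$ by Proposition \ref{prop-equal}. Hence $H^1(\cI_C(m-2))=0$, and $C$ is $(m-1)$-regular.
\end{proof}

Finally, we answer Problem (3) for the bound in Theorem \ref{thm-A}.

\begin{theorem}
Assume $d\ge2n+1$.
\begin{itemize}
\item[(a)] If $n\ge4$ and $h^1(\cI_C(j))=\rho_0(j)$ for one $j$ with $2\le j\le d-2n+3$, then $C$ is a smooth rational curve on a surface of degree $n-1$.
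\item[(b)] We have $h^1(\cI_C(j))=\rho_0(j)$ for all $j\ge 1$ if and only if $C$ is a curve of class $H+(d-n+1)F$ on a scroll $S(1,n-2)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $k=0$ and use \eqref{eq-h1}. If $jr\le d-1$, then equality gives $\varphi(j)=0$ and $w_1=0$, so $g=0$. If $jr\geq d$, it gives $\varphi(j)=g$. In both cases Proposition \ref{prop-equal} applies, so $g=0$ and $h_C(2)\le3n$. By \eqref{eq-cast} and \eqref{eq-T}, we get $h_\Gamma(2)=2r+1$ and $T_2=0$. Since $d\ge2r+3$, Castelnuovo's lemma (\cite{ACGH}, Section III.2) says that the quadrics through $\Gamma$ cut out a rational normal curve. All these quadrics lift to quadrics through $C$. Hence $C$ lies on a surface $\Sigma$ of degree $n-1$.

(b) One implication is Lemma \ref{lem-scroll}. Conversely, assume equality for all $j$. As $2r\le d-1$, equality for $j=2$ gives $g=0$ and $h_C(2)\le3n$, also when $n=3$. As in (a), $C$ lies on a surface $\Sigma$ of degree $n-1$. Since $\rho_0(d-n)>0$, Theorem \ref{thm-GLP} provides a line $L$ meeting $C$ in a scheme of length $d-n+2$. The surface $\Sigma$ is cut out by quadrics, so it contains $L$. Thus $\Sigma$ is not the Veronese surface. It is not a cone either, because curves on the cone over a rational normal curve are arithmetically Cohen-Macaulay. So $\Sigma$ is a smooth scroll.

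Let $a=C\cdot F$. By adjunction, $0=g=(a-1)(d-1-ar/2)$. If $L$ is a ruling, then $a=d-n+2$, and this equation becomes $(n-3)(d-n)=0$. In that case $n=3$, and we interchange the two rulings of the quadric. So we may assume that $L$ is a directrix. Then $\Sigma=S(1,n-2)$, and $d-n+2=C\cdot L=d-a(n-2)$ gives $a=1$.
\end{proof}

\end{document}
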